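\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An Exact Riesz Basis Criterion]{An Exact Riesz Basis Criterion for
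Non-Self-Adjoint Periodic Sturm--Liouville Operators and Its Range of Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norm of the Riesz projection of a simple periodic or
antiperiodic eigenvalue $\lambda$ of a non-self-adjoint Sturm--Liouville
operator is asymptotic to $(|\mu-\lambda|+|\mu-\lambda'|)/|\lambda-\lambda'|$,
where $\lambda'$ is the neighboring eigenvalue and $\mu$ is the Dirichlet
eigenvalue minimizing this ratio. This yields the Gesztesy--Tkachenko basis
criterion together with the optimal asymptotic condition number of the basis.

The result covers Schr\"odinger operators with $H^{-1}$ potentials, operators
$-r^{-1}(d/dx)p(d/dx)+V$ with $V\in L^1$ and $pr$ of modulus of continuity
$o(h\log(1/h))$ in the mean, and bounded perturbations of any string whose
Floquet discriminant is $o(\lambda)$. In each of the last two conditions, the
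criterion becomes false if $o$ is replaced by $O$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper concerns the root vectors of the equation
\begin{equation}\label{1.1}
-(py')'+y\,q+Vy\,m=\lambda y\,m \quad\text{on } [0,\pi]
\end{equation}
in the Hilbert space $\cH=L^2([0,\pi];dm)$. Throughout, $p>0$ a.e.\ with
$1/p\in L^1([0,\pi];dx)$, $m$ is a finite positive measure with support
$[0,\pi]$, $q$ is a finite real measure, and neither measure has an atom at
$0$ or $\pi$. The potential $V$ is complex-valued. If $dm=r\,dx$ and $q=0$,
the differential expression is $-r^{-1}(d/dx)p(d/dx)+V$, and $p=r=1$ is the
Schr\"odinger case.

We use the bilinear forms
\[
[f,g]=\int fg\,dm,\qquad \fh_0[f,g]=\int pf'g'\,dx+\int fg\,dq,\qquad
\fv[f,g]=\int Vfg\,dm .
\]
Let $\cF^P$, $\cF^{AP}$, and $\cF^D$ consist of the $f\in AC([0,\pi])$ with
$p^{1/2}f'\in L^2([0,\pi];dx)$ that satisfy, respectively,
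\[
f(\pi)=f(0),\qquad f(\pi)=-f(0),\qquad f(0)=f(\pi)=0 .
\]
On these domains $\fh_0$ defines the self-adjoint operators $H_0^P$,
$H_0^{AP}$, $H_0^D$, and $\fh_0+\fv$ defines the \emph{periodic},
\emph{antiperiodic}, and \emph{Dirichlet} operators $H^P$, $H^{AP}$, $H^D$.
In all cases below, $\fv$ has relative form bound zero, so these operators are
m-sectorial with compact resolvent (cf.\ \cite[Ch.\ VI]{Ka}). Finally,
$\Delta_0(\lambda)$ denotes the Floquet discriminant of \eqref{1.1} with $V=0$,
that is, half the trace of its monodromy matrix.

\begin{hypothesis}\label{h1.1}
One of the following three conditions holds.

$(A)$ $V\in L^\infty([0,\pi];dm)$ and $\Delta_0(\lambda)=o(\lambda)$ as
$\lambda\to+\infty$.

$(B)$ $V\in L^1([0,\pi];dx)$, $q=0$, $dm=r\,dx$, the functions $p^{\pm1}$,
$r^{\pm1}$ are bounded, and the $\pi$-periodic extension of $pr$ satisfies
\begin{equation}\label{1.2}
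\int_0^\pi|(pr)(x+h)-(pr)(x)|\,dx=o(h\log(1/h)),\quad h\downarrow0 .
\end{equation}

$(C)$ $p=1$, $dm=dx$, $q=0$, and $V=c+W'$, where $c\in\bbC$ and
$W\in L^2_{\rm loc}(\bbR)$ is $\pi$-periodic. In this case
$\fv[f,g]=c[f,g]-\int_0^\pi W(fg)'\,dx$.
\end{hypothesis}

Let $H$ be $H^P$ or $H^{AP}$. For $\lambda\in\sigma(H)$ we write $P(\lambda)$
for the Riesz projection. The nonzero vectors in its range are the \emph{root
vectors} belonging to $\lambda$, and $\lambda$ is \emph{simple} if
$\rank P(\lambda)=1$. Choose a point $\lambda'$ of
$\sigma(H)\backslash\{\lambda\}$ nearest to $\lambda$, and put
\begin{equation}\label{1.3}
T(\lambda)=\min_{\mu\in\sigma(H^D)}
\frac{|\mu-\lambda|+|\mu-\lambda'|}{|\lambda-\lambda'|}\ \geq 1 .
\end{equation}
By the triangle inequality,
\begin{equation}\label{1.4}
\frac{\dist(\lambda,\sigma(H^D))}{|\lambda-\lambda'|}\le T(\lambda)\le
1+2\,\frac{\dist(\lambda,\sigma(H^D))}{|\lambda-\lambda'|}.
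\end{equation}

Recall that a complete system $\{f_j\}_{j\in\bbN}$ is a \emph{Riesz basis} if
$\|\sum c_jf_j\|^2$ is comparable to $\sum|c_j|^2$. Let $A_n$, $B_n$ be the
best constants in
\[
A_n\sum_{j\ge n}|c_j|^2\le\Big\|\sum_{j\ge n}c_jf_j\Big\|^2
\le B_n\sum_{j\ge n}|c_j|^2 .
\]
We call $\lim_{n\to\infty}(B_n/A_n)^{1/2}$ the \emph{asymptotic condition
number} of the basis. Our main result reads as follows.

\begin{theorem}\label{t1.2}
Assume Hypothesis \ref{h1.1} and let $H$ be $H^P$ or $H^{AP}$.

$(i)$ As $\lambda\to\infty$ through simple eigenvalues of $H$,
\begin{equation}\label{1.5}
\|P(\lambda)\|=[1+o(1)]\,T(\lambda),
\end{equation}
whether or not $T(\lambda)$ stays bounded.

$(ii)$ The root vectors of $H$ contain a Riesz basis of $\cH$ if and only if
they contain a Schauder basis of $\cH$, and this happens if and only if
\begin{equation}\label{1.6}
\sup\{T(\lambda)\,|\,\lambda\text{ is a simple eigenvalue of }H\}<\infty .
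\end{equation}

$(iii)$ Suppose \eqref{1.6} holds. Let $T_\infty$ be the upper limit of
$T(\lambda)$ along the simple eigenvalues, with $T_\infty=1$ if there are only
finitely many. Then the least asymptotic condition number of a Riesz basis of
root vectors of $H$ equals
\[
T_\infty+\big(T_\infty^2-1\big)^{1/2}.
\]
\end{theorem}

\begin{remark}\label{r1.3}
$(i)$ In the Schr\"odinger case the large eigenvalues come in pairs
$\lambda_n^\pm$ near $n^2$, accompanied by one Dirichlet eigenvalue $\mu_n$.
Then \eqref{1.5} becomes
\[
\|P(\lambda_n^\pm)\|=[1+o(1)]\,
\frac{|\mu_n-\lambda_n^+|+|\mu_n-\lambda_n^-|}{|\lambda_n^+-\lambda_n^-|},
\]
and by \eqref{1.4}, condition \eqref{1.6} is the condition
$\sup|\mu_n-\lambda_n^\pm|/|\lambda_n^+-\lambda_n^-|<\infty$ of
\cite[Theorem 1.2]{GT12}.

$(ii)$ Condition \eqref{1.2} holds whenever $pr$ is of bounded variation, and
also for many nowhere differentiable functions. Under $(A)$ no regularity is
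imposed on the coefficients, and the discriminant may be unbounded.
\end{remark}

It is natural to ask whether criterion \eqref{1.6} is valid for all regular
Sturm--Liouville operators. It is not, and neither $(A)$ nor $(B)$ can be
relaxed from $o$ to $O$.

\begin{theorem}\label{t1.4}
In each of the following two situations $H^P$ satisfies \eqref{1.6}, but its
root vectors contain no Schauder basis of $\cH$.

$(i)$ $p=1$, $m=dx+(8/\pi)(\delta_{\pi/4}+\delta_{3\pi/4})$,
$q=(\pi/4)\delta_{\pi/2}$, and $V(x)=i\sgn(\cos2x)$, where $\sgn0=0$. Here
$\Delta_0(\lambda)=O(\lambda)$.

$(ii)$ $V(x)=i\cos2x$, $q=0$, $dm=p\,dx$, and $p$ is a suitable continuous,
positive, $\pi$-periodic function with
$\sup_x|p(x+h)-p(x)|=O(h\log(1/h))$. Here even $T(\lambda)\to1$.
\end{theorem}

We now describe the earlier work. Conditions for the basis property in terms of
Fourier coefficients of $V$ were given by Makin \cite{Ma06} and by Shkalikov and
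Veliev \cite{SV09}, among others. Gesztesy and Tkachenko \cite{GT12} found the
spectral criterion and proved part $(ii)$ of Theorem \ref{t1.2} for
Schr\"odinger operators with $V\in L^2$. Djakov and Mityagin \cite{DM12}
extended it to $V\in H^{-1}$ and to Dirac operators with $L^2$ potentials, and
Batal \cite{Ba13} treated the Neumann spectrum in place of the Dirichlet
spectrum. Thus part $(ii)$ under $(C)$ is known. These papers have constant
leading coefficients, and they decide only whether the projections are bounded.
As far as we know, parts $(i)$ and $(iii)$ are new even for $V\in L^2$, as are
the criterion in the generality of $(A)$ and $(B)$, and Theorem \ref{t1.4}.

Several ingredients are borrowed. The comparison of a Dirichlet eigenfunction
with a periodic root vector combination vanishing at $0$ is used in
\cite{DM03,DM06}. Lemma \ref{l3.2} follows the usual contour method for
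decompositions with brackets (cf.\ \cite{MS26} and its references). Formula
\eqref{4.4} is the $2\times2$ case of the eigenvector--eigenvalue identity
\cite{DPTZ}. The mollified energy in Lemma \ref{l2.1}, and the use of resonant
oscillations in counterexamples, go back to Colombini, De Giorgi, and Spagnolo
\cite{CDS79}; see \cite{CZ02,FZ15} for strings.

The proof of Theorem \ref{t1.2} for $H^{AP}$ is obtained from that for $H^P$ by
replacing $\Delta_0-1$ with $\Delta_0+1$, so only $H^P$ is treated below.
Eigenvalues are counted with multiplicity, $\|\cdot\|$ is the norm of $\cH$ or
the operator norm, and $C,c$ denote positive constants.

\section{Floquet Theory for the Unperturbed Operators}\label{s2}

We first collect three standard facts about \eqref{1.1} with $V=0$.

First, $\cF^D$ has codimension one in $\cF^P$. By the min-max principle, the
eigenvalues of $H_0^P$ and $H_0^D$ therefore interlace (not necessarily
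strictly).

Second, the monodromy matrix $\mathcal M(\lambda)$, acting on $(y,py')$, is
entire and has determinant one. Gronwall's inequality shows that
$\Delta_0(\zeta^2)$ is of exponential type in $\zeta$. The function
$\det(\mathcal M-I)=2(1-\Delta_0)$ vanishes at the eigenvalues of $H_0^P$. At a
double eigenvalue $\mathcal M=I$, so it vanishes there at least twice.

Third, let $s(\lambda,\cdot)$ be the solution with $s=0$, $ps'=1$ at $0$. At an
eigenvalue $\mu$ of $H_0^D$ the number $k=(ps')(\mu,\pi)$ satisfies
$2\Delta_0(\mu)=k+k^{-1}$ and $k\,\partial_\lambda s(\mu,\pi)=\int s^2dm>0$.
Hence the values of $\Delta_0$ at consecutive eigenvalues of $H_0^D$ are
alternately $\ge1$ and $\le-1$.

\begin{lemma}\label{l2.1}
Assume $(B)$ and let $\delta>0$. Then $\Delta_0(\lambda)=O(\lambda^\delta)$ as
$\lambda\to+\infty$. Moreover, the real normalized eigenfunctions $y$ of $H_0^P$
and $H_0^D$, with eigenvalue $\lambda$, satisfy
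$\|y\|_\infty^2\le C(1+\lambda)^\delta$.
\end{lemma}

\begin{proof}
Put $a=\frac14\log(pr)$, and let $a_\zeta$ be its periodic mollification at
scale $1/\zeta$. By \eqref{1.2},
$\|a_\zeta'\|_{L^1}+\zeta\|a-a_\zeta\|_{L^1}=o(\log\zeta)$. For a real solution
$y$ with $\lambda=\zeta^2$, the functions $u=e^{a_\zeta}y$ and
$v=e^{-a_\zeta}py'/\zeta$ satisfy
\[
u'=a_\zeta'u+\zeta(r/p)^{1/2}e^{2(a_\zeta-a)}v,\qquad
v'=-a_\zeta'v-\zeta(r/p)^{1/2}e^{2(a-a_\zeta)}u .
\]
Thus $|(\log(u^2+v^2))'|\le2|a_\zeta'|+C\zeta|a-a_\zeta|$, and any two values of
$u^2+v^2$ on $[0,\pi]$ have ratio at most $\zeta^{o(1)}$. As $a_\zeta$ is
periodic, this bounds $\Delta_0$. For a normalized eigenfunction,
$\int(ry^2+py'^2/\zeta^2)\,dx=2$ gives $\min(u^2+v^2)\le C$, which proves the
second claim.
\end{proof}

The next lemma replaces the eigenvalue asymptotics available in the
Schr\"odinger case.

\begin{lemma}\label{l2.2}
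Assume Hypothesis \ref{h1.1}. There is a nondecreasing function
$d(\tau)\to\infty$, $\tau\ge1$, with $d(\tau)\tau^{-1/2}$ nonincreasing and at
most $1$, that has the following property. For large $\tau$, the window
$J_\tau=[\tau-d(\tau),\tau+d(\tau)]$ does not contain both two eigenvalues of
$H_0^P$ and two eigenvalues of $H_0^D$. In particular, it contains at most two
eigenvalues of either operator. One may take $d(\tau)=\tau^{2/5}$ under $(B)$
and $d(\tau)=c\tau^{1/2}$ under $(C)$.
\end{lemma}

\begin{proof}
The function $F(\zeta)=\Delta_0(\zeta^2)$ is of exponential type and
polynomially bounded on $\bbR$. By the Paley--Wiener--Schwartz theorem its
Fourier transform has compact support, so $F'$ and $F''$ are convolutions of $F$
with Schwartz functions. Since
$\Delta_0''(\zeta^2)=(F''-F'/\zeta)/(4\zeta^2)$, the quantity
$\eta(\tau)=\sup_{t\ge\tau/2}|\Delta_0''(t)|$ is $o(1)$ under $(A)$,
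$O(\tau^{\delta-1})$ for every $\delta>0$ under $(B)$, and $O(\tau^{-1})$ under
$(C)$.

Under $(A)$ set
$d(\tau)=c\inf_{1\le t\le\tau}(\tau/t)^{1/2}\eta(t)^{-1/2}$ with $c$ small.
This function has the required monotonicity and growth. In all three cases,
$d(\tau)^2\eta(\tau)<1$ for large $\tau$.

Suppose $J_\tau$ contains two eigenvalues $t_1,t_2$ of $H_0^P$ and two of
$H_0^D$. Then it contains a point $t$ with $\Delta_0(t)\le-1$, and the remainder
formula for linear interpolation at $t_1,t_2$ gives
\[
2\le|\Delta_0(t)-1|\le\tfrac12\eta(\tau)|t-t_1||t-t_2|
\le2\eta(\tau)d(\tau)^2<2,
\]
a contradiction. Finally, by interlacing, three eigenvalues of one operator
enclose two of the other.
\end{proof}

The monotonicity properties of $d$ imply, for $t,\tau\ge1$,
\begin{equation}\label{2.1}
d(t)\le d(\tau)+|t-\tau|,\qquad
d(t)/d(\tau)\to1\ \text{ if }\ t/\tau\to1 .
\end{equation}

\begin{lemma}\label{l2.3}
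Assume Hypothesis \ref{h1.1}. Let $A_0$ be $H_0^P$ or $H_0^D$, and put
$G=(|A_0-\tau|+d(\tau))^{1/2}$. There is a nonincreasing function
$\eps(\tau)\to0$ such that for large $\tau$,
\begin{equation}\label{2.2}
|\fv[f,g]|\le\eps(\tau)\|Gf\|\|Gg\|,\quad f,g\in\dom(G).
\end{equation}
Under $(B)$ one may take $\eps(\tau)=C\tau^{-1/3}$.
\end{lemma}

\begin{proof}
Under $(A)$ take $\eps=\|V\|_\infty/d$.

Under $(B)$, the eigenvalues $t_j$ of $A_0$ satisfy
$cj^2\le1+t_j\le Cj^2$ by the min-max principle. Expansion in eigenfunctions,
Lemma \ref{l2.1}, and the Cauchy--Schwarz inequality give
\[
\|f\|_\infty^2\le C\|Gf\|^2\sum_j\frac{(1+t_j)^\delta}{|t_j-\tau|+d(\tau)} .
\]
By Lemma \ref{l2.2}, the terms with $t_j\in[\tau/2,2\tau]$ contribute
$O(\tau^{\delta-2/5}\log\tau)$. The others contribute $O(\tau^{\delta-1/2})$.
Now take $\delta$ small and use
$|\fv[f,g]|\le C\|V\|_{L^1}\|f\|_\infty\|g\|_\infty$.

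Under $(C)$, extend $f,g$ to $\bbR/2\pi\bbZ$ periodically, antiperiodically, or
as odd functions, according to the boundary condition. Then $\|Gf\|^2$ is a
constant multiple of $\sum_j\gamma_j|\hat f_j|^2$, where
\[
\gamma_j=|j^2-\tau|+d(\tau)\ge
c\big(|j|+\tau^{1/2}\big)\big(\big||j|-\tau^{1/2}\big|+1\big).
\]
Hence $\sum\gamma_j^{-1}\le C$ and $\sum\gamma_j^{-2}\le C/\tau$. We claim that
$n^2\sum_j(\gamma_j\gamma_{n-j})^{-1}\le C$ for all $n\in\bbZ$. For
$|n|\le4\tau^{1/2}$ this follows from the second bound. For larger $|n|$ it
follows from the first, as $\max(\gamma_j,\gamma_{n-j})\ge3n^2/16$. Applying the
Cauchy--Schwarz inequality to each Fourier coefficient of $(fg)'$, we obtain
$\|(fg)'\|_{L^2}\le C\|Gf\|\|Gg\|$. It remains to write $W$ as the sum of a
function of small $L^2$ norm and a smooth periodic function; the latter gives a
bounded potential.
\end{proof}

\section{Riesz Projections of $H^P$ and $H^D$}\label{s3}

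Hypothesis \ref{h1.1} is in force in this section and the next. Let $(A_0,A)$
be $(H_0^P,H^P)$ or $(H_0^D,H^D)$, and write $R_0(z)=(A_0-z)^{-1}$,
$R(z)=(A-z)^{-1}$.

\begin{lemma}\label{l3.1}
$(i)$ Fix $\eta>0$. If $\tau=\Re z$ is large and
$\dist(z,\sigma(A_0))\ge\eta d(\tau)$, then $z\notin\sigma(A)$ and
\begin{equation}\label{3.1}
\|R(z)-R_0(z)\|\le C_\eta\,\eps(\tau)/d(\tau).
\end{equation}
This holds uniformly if $\fv$ is replaced by $t\fv$, $0\le t\le1$.

$(ii)$ Each large eigenvalue of $A$ lies within $o(d(t))$ of an eigenvalue $t$
of $A_0$. Each large eigenvalue $t$ of $A_0$ lies within $o(d(t))$ of an
eigenvalue of $A$.
\end{lemma}

\begin{proof}
Since $|t-\tau|\le|t-z|$ for real $t$, we have $\|GR_0(z)G\|\le1+\eta^{-1}$ and
$\|GR_0(z)\|^2\le C_\eta/d(\tau)$. By \eqref{2.2}, $\fv[f,g]=[BGf,Gg]$ with
$\|B\|\le\eps(\tau)$. Thus $(i)$ follows from
\[
R-R_0=-R_0G\,B\,(I+GR_0G\,B)^{-1}GR_0 ,
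\]
with closures understood.

By sectoriality, large eigenvalues of $A$ have large real part, so $(i)$ gives
the first claim in $(ii)$. Next, consider a contour of length $O(d(t))$ around
$t$, at distance at least $\eta d(t)$ from $\sigma(A_0)$. By \eqref{3.1} and
\eqref{2.1}, the associated Riesz projections $Q$ of $A$ and $\Pi$ of $A_0$
satisfy
\begin{equation}\label{3.2}
\|Q-\Pi\|=O(\eps(t/2)),\quad\text{and hence}\quad\rank Q=\rank\Pi .
\end{equation}
If $t\in\sigma(A_0)$, then $J_t$ contains at most one further eigenvalue. So for
$\eta\le1/5$, one of the circles about $t$ of radii $\eta d(t)$ and
$4\eta d(t)$ is such a contour. As $\eta$ is arbitrary, this proves the second
claim.
\end{proof}

We now group the large eigenvalues of $H_0^P$ into clusters, joining consecutive
eigenvalues $t\le t'$ when $t'-t<d(t)/3$. By Lemma \ref{l2.2}, a cluster has at
most two members. Let $\tau_k$ be the least member of the $k$th cluster, and
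put $d_k=d(\tau_k)$. By \eqref{2.1}, this cluster is at distance at least
$d_k/4$ from the rest of $\sigma(H_0^P)$.

Let $\Gamma_k$ be the curve at distance $d_k/10$ from the convex hull of the
cluster, and let $Q_k$, $\Pi_k$ be the corresponding Riesz projections of $H^P$,
$H_0^P$. These curves bound disjoint regions, which by Lemma \ref{l3.1} contain
all large eigenvalues of $H^P$. By \eqref{3.2}, $\|Q_k-\Pi_k\|\to0$.

\begin{lemma}\label{l3.2}
As $n\to\infty$, uniformly over finite families $f_k\in\ran Q_k$, $k\ge n$,
\begin{equation}\label{3.3}
\Big\|\sum_{k\ge n}f_k\Big\|^2=[1+o(1)]\sum_{k\ge n}\|f_k\|^2 .
\end{equation}
For large $n$, $\cH$ is the direct sum of the closed span of the subspaces
$\ran Q_k$, $k\ge n$, and the root subspaces of the finitely many remaining
eigenvalues of $H^P$.
\end{lemma}

\begin{proof}
We first show that $U_n=I+\sum_{k\ge n}(Q_k-\Pi_k)\Pi_k$ converges strongly and
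satisfies $\|U_n-I\|\to0$.

Under $(B)$ and $(C)$ this follows from $\sum_k\|Q_k-\Pi_k\|^2<\infty$. Under
$(B)$, that sum is finite by \eqref{3.2}, since $\eps(\tau)=C\tau^{-1/3}$ and
$\tau_k\ge ck^2$. Under $(C)$, its finiteness is a theorem of Savchuk and
Shkalikov \cite{SS03}; see also \cite[Theorem 1]{DM09}. (The theorem states that
for such $V$ the periodic, respectively antiperiodic, Riesz projections for the
disks $|z-j^2|<j$ differ from the free ones by a sequence with square summable
norms.)

Under $(A)$, put $\psi_k(t)=d_k/(|t-\tau_k|+d_k)$. Integration of
$R-R_0=-R_0V(I+R_0V)^{-1}R_0$ over $\Gamma_k$ gives
\[
\big|[(Q_k-\Pi_k)f,g]\big|\le
Cd_k^{-1}\big\|\psi_k(H_0^P)f\big\|\,\big\|\psi_k(H_0^P)g\big\| .
\]
Moreover, $\sum_k\psi_k(t)^2\le C$ uniformly in $t\in\bbR$. Indeed, the points
$\tau_k\in[t/2,2t]$ are $cd(t)$-separated, and their $d_k$ are comparable to
$d(t)$. For all other $k$ we have
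\[
\psi_k(t)^2\le4d_k^2\tau_k^{-2}\le16(\tau_k-\tau_{k-1})\tau_k^{-3/2},
\]
which is summable. Replacing $f$ by $\Pi_kf$ and using the Cauchy--Schwarz
inequality in $k$, we get strong convergence and $\|U_n-I\|\le C/d_n$.

For large $n$, then, $U_n$ is invertible. Since $U_n\Pi_k=Q_k\Pi_k$, it maps
$\ran\Pi_k$ onto $\ran Q_k$ for $k\ge n$. This proves \eqref{3.3}. It also shows
that the closed span $\mathcal L$ of the $\ran Q_k$, $k\ge n$, has codimension
$N$, the number of eigenvalues of $H_0^P$ below $\tau_n$.

Consider the vertical line through the middle of the gap preceding the $n$th
cluster. By Lemma \ref{l3.1}$(i)$, it meets none of the spectra of the uniformly
sectorial operators defined by $\fh_0+t\fv$, $0\le t\le1$. By continuity in $t$,
the Riesz projection of $H^P$ for the eigenvalues to its left has rank $N$. This
projection annihilates $\mathcal L$, so its range is a complement of
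$\mathcal L$.
\end{proof}

\section{The Proof of Theorem \ref{t1.2}}\label{s4}

\begin{proof}[Proof of part $(i)$]
It suffices to show that every sequence of simple eigenvalues
$\lambda\to\infty$ has a subsequence along which \eqref{1.5} holds. Choose
$\tau\in\sigma(H_0^P)$ with $\lambda=\tau+o(d)$, where $d=d(\tau)$. After
passing to a subsequence, one of two cases occurs.

\smallskip
\noindent\textbf{Case (I):} For some fixed $\eta\in(0,1)$, the eigenvalue
$\tau$ is simple and at distance at least $2\eta d$ from the rest of
$\sigma(H_0^P)$.

By \eqref{3.2}, the circle $|z-\tau|=\eta d$ encloses only the eigenvalue
$\lambda$, and $\|P(\lambda)\|\to1$. The neighbor $\lambda'$ tends to infinity,
because a fixed eigenvalue is eventually farther from $\lambda$ than a fixed
eigenvalue with larger real part. So $\lambda'=\tau'+o(d(\tau'))$ with
$\tau'\in\sigma(H_0^P)$ and $|\tau'-\tau|\ge2\eta d$.

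By interlacing, $H_0^D$ has an eigenvalue $t$ in the closed interval between
$\tau$ and $\tau'$. By Lemma \ref{l3.1}$(ii)$, $H^D$ has an eigenvalue
$t+o(d(t))$. All these errors are $o(|\tau-\tau'|)$ by \eqref{2.1}, so
$T(\lambda)\to1$.

\smallskip
\noindent\textbf{Case (II):} $H_0^P$ has two eigenvalues of the form
$\tau+o(d)$.

By interlacing, $H_0^D$ has an eigenvalue $\tau+o(d)$. By Lemma \ref{l2.2},
neither operator has any further eigenvalue in $J_\tau$. Let $Q,\Pi,Q^D,\Pi^D$
be the Riesz projections of $H^P,H_0^P,H^D,H_0^D$ for the circle
$|z-\tau|=d/2$. Then $Q=\Pi+o(1)$ has rank two and $Q^D=\Pi^D+o(1)$ has rank
one. The enclosed eigenvalues are $\lambda,\lambda'$ for $H^P$ and some $\mu$
for $H^D$. All three equal $\tau+o(d)$, so the minimum in \eqref{1.3} is
attained at $\mu$. Integrating $(z-\tau)(R(z)-R_0(z))$ over the circle, we also
obtain
\begin{equation}\label{4.1}
\|(H^P-\tau)Q\|=o(d).
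\end{equation}

The space $E=\ran Q$ is two-dimensional, so it contains a unit vector $u$ with
$u(0)=0$. Then $u\in\cF^D$, and $(\fh_0+\fv)[u,\phi]=[H^Pu,\phi]$ for all
$\phi\in\cF^D$. Thus $u\in\dom(H^D)$ and $H^Du=H^Pu$. We integrate
\[
(H^D-z)^{-1}u=(\tau-z)^{-1}\big[u-(H^D-z)^{-1}(H^P-\tau)u\big]
\]
over the circle, on which $\|(H^D-z)^{-1}\|=O(1/d)$. In view of \eqref{4.1},
\[
g:=Q^Du=u+o(1),\qquad H^Dg=\mu g .
\]

The range of $\Pi^D$ is spanned by a real function. We may therefore rescale $u$
and $g$ so that $[u,u]=1$ and $u=u_0+o(1)$, with $u_0$ a real unit vector. Let
$w_0\in\ran\Pi$ be a real unit vector orthogonal to $u_0$. Normalizing
$Qw_0-[Qw_0,u]u$, we get $w\in E$ with
\[
[w,w]=1,\qquad [u,w]=0,\qquad w=w_0+o(1).
\]
In particular, the Gram matrix of $u,w$ in $\cH$ tends to the identity.

The operators $H^P$ and $H^D$ are symmetric with respect to $[\cdot,\cdot]$.
Hence $H^P|_E$ has a symmetric matrix
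$\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right)$
in the basis $u,w$, and
\[
\mu[u,g]=[H^Du,g]=\alpha[u,g]+\beta[w,g].
\]
Since $[u,g]\to1$ and $[w,g]\to0$, this gives
\begin{equation}\label{4.2}
|\mu-\alpha|\le o(1)\,|\beta| .
\end{equation}
Evaluating the characteristic polynomial of the matrix at $\alpha$, we find
$(\alpha-\lambda)(\alpha-\lambda')=-\beta^2$. So
$2|\beta|\le|\alpha-\lambda|+|\alpha-\lambda'|$, and \eqref{4.2} yields
\begin{equation}\label{4.3}
|\mu-\lambda|+|\mu-\lambda'|
=[1+o(1)]\big(|\alpha-\lambda|+|\alpha-\lambda'|\big).
\end{equation}

The projection $P(\lambda)$ has rank one and is symmetric with respect to
$[\cdot,\cdot]$. Thus $P(\lambda)f=[f,y]y$ for an eigenvector
$y=\xi_1u+\xi_2w$, and
\[
\|P(\lambda)\|=\|y\|^2=[1+o(1)]\big(|\xi_1|^2+|\xi_2|^2\big).
\]
On $E$ we have $P(\lambda)=(H^P-\lambda')/(\lambda-\lambda')$. Comparing
diagonal entries and using $\alpha+\gamma=\lambda+\lambda'$, we obtain
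\begin{equation}\label{4.4}
\xi_1^2=\frac{\alpha-\lambda'}{\lambda-\lambda'},\qquad
\xi_2^2=\frac{\lambda-\alpha}{\lambda-\lambda'} .
\end{equation}
Together with \eqref{4.3}, this proves \eqref{1.5}.
\end{proof}

\begin{proof}[Proof of necessity in part $(ii)$]
Suppose that a system of root vectors is a Schauder basis. Its coordinate
projections are uniformly bounded. Each $P(\lambda)$ either fixes or annihilates
a given basis vector, so it is a sum of $\rank P(\lambda)$ coordinate
projections. Hence
\begin{equation}\label{4.5}
\|P(\lambda)\|\le C\rank P(\lambda),\quad\lambda\in\sigma(H^P),
\end{equation}
and \eqref{1.5} implies \eqref{1.6}. Note that \eqref{4.5} does not depend on
Hypothesis \ref{h1.1}.
\end{proof}

\begin{proof}[Proof of sufficiency in part $(ii)$, and of part $(iii)$]
If $\Gamma_k$ encloses two distinct eigenvalues, choose unit eigenvectors for
them, and let $\theta_k\in(0,\pi/2]$ be the angle between the two eigenlines.
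The restriction of either Riesz projection to $\ran Q_k$ has norm
$1/\sin\theta_k$. Otherwise all nonzero elements of $\ran Q_k$ are root vectors;
we then choose an orthonormal basis of $\ran Q_k$ and put $\theta_k=\pi/2$.
Since $\|Q_k\|\to1$, \eqref{1.5} and \eqref{1.6} give
\[
\limsup_{k\to\infty}(\sin\theta_k)^{-1}=T_\infty<\infty .
\]

The Gram matrix of the $k$th block has eigenvalues $1\pm\cos\theta_k$. By Lemma
\ref{l3.2}, the chosen vectors, together with bases of the remaining root
subspaces, form a Riesz basis. Its asymptotic condition number is
\[
\limsup_{k\to\infty}\frac{1+\cos\theta_k}{\sin\theta_k}
=T_\infty+\big(T_\infty^2-1\big)^{1/2}.
\]

Conversely, every basis of root vectors contains an eigenvector for each simple
eigenvalue. Two vectors of lengths $l_1,l_2$ at angle $\theta$ have a condition
number $K\ge1$ that satisfies
\[
K+K^{-1}=\frac{l_1^2+l_2^2}{l_1l_2\sin\theta}\ge\frac{2}{\sin\theta}.
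\]
Thus $K\ge(1+\cos\theta)/\sin\theta$, and no smaller asymptotic condition number
is possible.
\end{proof}

\section{The Proof of Theorem \ref{t1.4}}\label{s5}

In both examples the data are invariant under $x\mapsto\pi-x$, so $H^P$ and
$H^D$ split into odd and even parts. The two odd parts coincide, both being the
Dirichlet problem on $[0,\pi/2]$. Consequently,
\begin{equation}\label{5.1}
T(\lambda)=1\ \text{ if $\lambda$ or $\lambda'$ is an eigenvalue of the odd
part.}
\end{equation}
If eigenfunctions for distinct eigenvalues $\lambda_1,\lambda_2$ make an angle
$\theta$, then $\|P(\lambda_1)\|\ge1/\sin\theta$. By \eqref{4.5}, a Schauder
basis is therefore excluded once we find such pairs with $\theta\to0$ and
bounded algebraic multiplicities. We shall find them in the odd part, where
\eqref{1.6} cannot detect them.

\begin{proof}[Proof of Theorem \ref{t1.4}$(i)$]
Put $\ell=\pi/4$, so that each point mass equals $2/\ell$. In the variables
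$(y,\lambda^{-1/2}y')$, each mass has a transfer matrix of norm
$O(\lambda^{1/2})$, and all other factors of $\mathcal M(\lambda)$ are bounded.
Hence $\Delta_0(\lambda)=O(\lambda)$.

Imposing Dirichlet conditions at the four points $k\ell$, $0\le k\le3$, turns
the spectrum of $H_0^P$ into the numbers $16j^2$, each of multiplicity four. By
the min-max principle, a distant interval of fixed length thus contains at most
$12$ eigenvalues of $H_0^P$. Since $|V|\le1$, the algebraic multiplicities of
$H^P$ are bounded, and $|\Im\lambda|\le1$ on its spectrum.

Let $\zeta_\pm=(\lambda\mp i)^{1/2}$. An eigenfunction is a multiple of $y_1(x)$
on $[0,\ell]$ and of $y_2(2\ell-x)$ on $[\ell,2\ell]$. Here $y_1$ and $y_2$ solve
$-y''=\zeta_+^2y$ and $-y''=\zeta_-^2y$, respectively, and satisfy the
appropriate condition at $0$. Matching at $\ell$ shows that the eigenvalues are
the zeros of
\[
F(\lambda)=(2/\ell)\lambda\,y_1(\ell)y_2(\ell)
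-y_1'(\ell)y_2(\ell)-y_1(\ell)y_2'(\ell).
\]

\emph{The odd part.} Here $y_1=\sin\zeta_+x$ and $y_2=\sin\zeta_-x$. Let
$\lambda=n^2+z$, with $n\in4\bbN$ and $z$ near $1$. Then
\[
\zeta_\pm\cot(\zeta_\pm\ell)=\frac{2n^2}{\ell(z\mp i)}+\frac3{2\ell}
-\frac{\ell(z\mp i)}6+O(n^{-2}),
\]
and $F=0$ becomes
\[
n^2(z-1)^2=(z^2+1)\big(\tfrac32-z-\tfrac16\ell^2z\big)+O(n^{-2}).
\]
By Rouch\'e's theorem there are two distinct roots
$z=1\pm n^{-1}(1-\ell^2/3)^{1/2}+o(n^{-1})$. Normalize the eigenfunctions by
$y(\ell)=1/n$. For both roots they are then, up to a uniform $o(1)$,
\[
\frac{2(-1)^{n/4}}{\ell(1-i)}\sin nx\ \text{ on }[0,\ell],\qquad
\frac{2(-1)^{n/4}}{\ell(1+i)}\sin n(2\ell-x)\ \text{ on }[\ell,2\ell].
\]
Their angle tends to zero, so there is no Schauder basis.

\emph{The even part.} Here $y_1=\cos\zeta_+x$ and
$y_2=\cos\zeta_-x+\ell(2\zeta_-)^{-1}\sin\zeta_-x$. With
$\zeta=\lambda^{1/2}$ we have $y_j(\ell)=\cos\zeta\ell+O(\zeta^{-1})$ and
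$y_j'(\ell)=O(\zeta)$, so $F=0$ forces $\cos\zeta\ell=O(\zeta^{-1})$. Thus
$\lambda=n^2+z$ with $n\equiv2\pmod4$ and $z=O(1)$. With $e=\sin n\ell=\pm1$,
locally uniformly in $z$,
\[
ny_1(\ell)=-\tfrac12e\ell(z-i)+o(1),\qquad
ny_2(\ell)=-\tfrac12e\ell(z+i-1)+o(1),
\]
and $y_j'(\ell)=-en+o(n)$. Therefore $F\to\frac12\ell(z^2-3z+2+i)$, a polynomial
with distinct roots. By Hurwitz's theorem, the distinct eigenvalues of the even
part are uniformly separated.

For the even part of $H^D$ we take $y_1=\sin\zeta_+x$ instead, and find
$F/n\to2-i-z$. So $H^D$ has an eigenvalue $n^2+O(1)$ for each large
$n\equiv2\pmod4$. Now \eqref{1.4} and \eqref{5.1} give \eqref{1.6}.
\end{proof}

We turn to the second example, with $V=i\cos2x$. For a real continuous function
$a$ on $[0,\pi/2]$, let $A_a^{DD}$, $A_a^{NN}$, $A_a^{DN}$ be the self-adjoint
realizations of $-e^{-2a}(d/dx)e^{2a}(d/dx)$ in $L^2([0,\pi/2];e^{2a}dx)$, with
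Dirichlet or Neumann conditions at the two ends as indicated. Regarded as
operators in $L^2([0,\pi/2];dx)$, they depend continuously on
$a\in C([0,\pi/2])$ in the norm resolvent sense, since their forms do. Let
$0=\nu_0(a)<\nu_1(a)<\cdots$ be the eigenvalues of $A_a^{NN}$. The min-max
principle gives
\begin{equation}\label{5.2}
\nu_j(a)\le e^{4\|a-b\|_\infty}\nu_j(b),\qquad\nu_j(0)=4j^2 .
\end{equation}

\begin{lemma}\label{l5.1}
Let $b\in C^\infty([0,\pi/2])$ be real, with $b(\pi/2-x)=b(x)$ and
$\|b\|_\infty\le1/2$. For odd $N$ and $0\le\kappa\le6\log N$, put
$a=b+\kappa N^{-1}\sin2Nx$. If $N$ is large enough, then:

$(i)$ For all such $\kappa$ and all $j\ge N^{1/3}$, one has
$\nu_{j+1}(a)-\nu_j(a)\ge2(j+1)^{1/2}$.

$(ii)$ For every $\theta>0$ there is such a $\kappa$ for which $A_a^{DD}+V$ has
two simple eigenvalues in the disk $|\lambda-N^2|<3N$ whose eigenfunctions make
an angle less than $\theta$.
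\end{lemma}

\begin{proof}
Unless $\kappa$ is specified, all estimates are uniform in $\kappa$ as
$N\to\infty$.

\emph{Step 1: Reduction to a model.} Regard $L^2([0,\pi/2];\bbC)$ as a real
Hilbert space. For bounded $\varphi$, put
$\cD_\varphi Y=-i(Y'+\varphi\overline Y)$. With real boundary values (case
$DD$) or imaginary boundary values (case $NN$), this operator is self-adjoint
with simple discrete spectrum. For $\zeta>0$, the substitution
\[
Y=e^a(y'/\zeta+iy)
\]
identifies the real eigenfunctions $y$ of $A_a^{DD}$, respectively $A_a^{NN}$,
for the eigenvalue $\zeta^2$ with the eigenfunctions of $\cD_{a'}$ for the
eigenvalue $\zeta$.

We have $a'=\varphi+\kappa e^{-2iNx}+b'$, where from now on
$\varphi=\kappa e^{2iNx}$. Given $\zeta_0\ge N^{1/4}$, put
\[
\beta(x)=\frac{b'(x)}{2i\zeta_0}+\frac{\kappa e^{-2iNx}}{2i(N+\zeta_0)}
-e^{2i\zeta_0x}l(x),
\]
where the affine function $l$ is chosen so that $\beta(0)=\beta(\pi/2)=0$. Both
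$\beta$ and $\beta'-2i\zeta_0\beta+a'-\varphi$ are $O(\zeta_0^{-1}\log N)$. The
map $Z\mapsto Y=Z+\beta\overline Z$ is a bijection of the operator domains. With
$\Lambda=i(\cD_\varphi-\zeta_0)Z$, direct computation gives
\[
i(\cD_{a'}-\zeta_0)Y=\Lambda+\beta\overline\Lambda
+(\beta'-2i\zeta_0\beta+a'-\varphi)\overline Z
+(a'\overline\beta-\beta\overline\varphi)Z .
\]
Hence, pointwise and with $\eta=N^{-1/5}$,
\begin{equation}\label{5.3}
|Y-Z|\le\eta|Z|,\qquad
|i(\cD_{a'}-\zeta_0)Y-\Lambda|\le\eta(|\Lambda|+|Z|).
\end{equation}
Let $\delta_j$ and $\delta_j^0$ be the distances from $\zeta_0$ to the $j$th
nearest eigenvalue of $\cD_{a'}$ and $\cD_\varphi$, respectively. The min-max
principle for $(\cD-\zeta_0)^2$ and \eqref{5.3} yield
\begin{equation}\label{5.4}
|\delta_j-\delta_j^0|\le C\eta(1+\delta_j^0).
\end{equation}

\emph{Step 2: The model.} With $Z=e^{iNx}u$ and $u=u_1+iu_2$, the equation
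$\cD_\varphi Z=(N+\delta)Z$ reads
\[
u_1'=-\kappa u_1-\delta u_2,\qquad u_2'=\delta u_1+\kappa u_2 .
\]
As $N$ is odd, the boundary conditions are $u_2(0)=u_1(\pi/2)=0$ in case $DD$,
and $u_1(0)=u_2(\pi/2)=0$ in case $NN$. With $\omega^2=\delta^2-\kappa^2$, the
eigenvalue equations are
\[
\omega\cot(\omega\pi/2)=\kappa\quad(DD),\qquad
\omega\cot(\omega\pi/2)=-\kappa\quad(NN).
\]
Each root $\omega^2$ gives the two eigenvalues $N\pm|\delta|$.

In case $NN$ the roots $\omega$ are real, with one in each interval $[2j-1,2j)$,
$j\in\bbN$. The eigenvalues are therefore at least $1/(1+\kappa)$ apart, and
$\delta_2^0\ge1/(2+2\kappa)$ for every $\zeta_0$. For $j\ge N^{1/3}$ take
$\zeta_0=\nu_j(a)^{1/2}\ge cj$. Then \eqref{5.4} gives
$\nu_{j+1}(a)-\nu_j(a)\ge cj/\log N$, which proves $(i)$.

In case $DD$ there is exactly one root with $\omega^2\le1$. For it,
$|\delta|=|\omega/\sin(\omega\pi/2)|$ lies in $(0,1]$ and tends to $0$ as
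$\kappa\to\infty$. All other roots have $|\delta|>2$. Apply \eqref{5.4} with
$\zeta_0=N$. It shows that $A_a^{DD}$ has exactly two eigenvalues inside the
circle $|\lambda-N^2|=3N$, and that its spectrum is at distance at least $N/2$
from this circle. So $A_a^{DD}+V$ has exactly two eigenvalues
$\lambda_1,\lambda_2$ inside. The corresponding Riesz projections $Q$ and $\Pi$
of the perturbed and unperturbed operators differ by $O(1/N)$.

The reflection $x\mapsto\pi/2-x$ preserves $a$ and conjugates $V$. Hence
$\{\lambda_1,\lambda_2\}$ is invariant under complex conjugation, and
$\Xi(\kappa)=(\lambda_1-\lambda_2)^2$ is a real continuous function of $\kappa$.
For $\kappa=0$ the coefficient $a=b$ is smooth, so
$\lambda_{1,2}=(N\pm1)^2+O(1)$ and $\Xi(0)>0$.

\emph{Step 3: $\Xi(6\log N)<0$.} Let $\kappa=6\log N$. By Step 2, $A_a^{DD}$ has
an eigenvalue $\tau$ with $\tau^{1/2}=N+o(1)$. Let $y$ be a real normalized
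eigenfunction, and form $Y$, $Z$, $u$ as above with $\zeta_0=N$. Then
$\int|Y|^2dx=2$, and \eqref{5.3} gives
$|u'+\kappa\overline u|\le o(1)|u|$ pointwise. Therefore
$(\Re u^2)'\le-\kappa|u|^2$. For $0\le x\le\pi/4$, the function
$M(x)=\int_x^{\pi/2-x}|u|^2$ thus satisfies
\[
\kappa M(x)\le|u(x)|^2+|u(\pi/2-x)|^2=-M'(x).
\]
It follows that
\begin{equation}\label{5.5}
\int_x^{\pi/2-x}\big(y^2+N^{-2}y'^2\big)\le Ce^{-\kappa x}=CN^{-6x}.
\end{equation}

Fix a smooth function $\chi$ equal to $1$ on $[0,\pi/8]$ and to $0$ on
$[3\pi/8,\pi/2]$. Put $f_1=2^{1/2}\chi y$ and $f_2(x)=f_1(\pi/2-x)$. The
function $|y|$ is symmetric about $\pi/4$. So by \eqref{5.5}, $f_1$ and $f_2$
are orthonormal up to $o(1)$ and concentrate at $0$ and $\pi/2$, where $V=i$ and
$V=-i$, respectively. Since $3\pi/4>2$ and $a'=O(\log N)$, \eqref{5.5} with
$x=\pi/8$ also shows that
\[
(A_a^{DD}-\tau)(\chi y)=-2\chi'y'-(\chi''+2a'\chi')y=o(1)
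\]
in norm. Hence $Qf_j=\Pi f_j+o(1)=f_j+o(1)$. In the basis $Qf_1,Qf_2$ of
$\ran Q$, the operator $A_a^{DD}+V-\tau$ has the matrix
$\operatorname{diag}(i,-i)+o(1)$. Thus $\Xi(6\log N)\to-4$.

\emph{Step 4.} Fix a large $N$, and let $\kappa_*$ be the least zero of $\Xi$.
For $\kappa<\kappa_*$, the eigenvalues $\lambda_1,\lambda_2$ are distinct and
hence simple. As $\kappa\uparrow\kappa_*$ they have a common limit. Their
eigenfunctions, normalized by $y'(0)=1$, then converge to the same nonzero
solution of an initial value problem. This proves $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}$(ii)$]
Starting from $a_0=0$ and $\eps_0=1/2$, we construct
$a_k=a_{k-1}+\kappa_kN_k^{-1}\sin2N_kx$ by Lemma \ref{l5.1} with $\theta=1/k$.
The conclusion of part $(ii)$ of that lemma persists for all real continuous
coefficients within some distance $\eps_k>0$ of $a_k$ in the supremum norm. We
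choose $N_k$ so large that $N_k\ge N_{k-1}^2$ (with $N_0=2$),
\[
\|a_k-a_{k-1}\|_\infty\le2^{-k}\min_{j<k}\eps_j,
\]
and
\begin{equation}\label{5.6}
\nu_{j+1}(a_k)-\nu_j(a_k)\ge(1+2^{-k})(j+1)^{1/2},\quad j\ge0 .
\end{equation}
To see that \eqref{5.6} can be achieved, note that it holds for $k=0$. For
$j\ge N_k^{1/3}$ it follows from Lemma \ref{l5.1}$(i)$. For smaller $j$ it
follows from the previous stage, because by \eqref{5.2} the eigenvalues involved
move by $O(N_k^{-1/3}\log N_k)$.

Let $a=\lim a_k$. Splitting the series at $N_k=1/h$, we get
\[
|a(x+h)-a(x)|\le12h\sum_{N_k\le1/h}\log N_k
+12\sum_{N_k>1/h}\frac{\log N_k}{N_k}=O(h\log(1/h)).
\]
Extend $a$ to an even $\pi$-periodic function, and put $p=e^{2a}$. The odd part
of $H^P$ is $A_a^{DD}+V$. The even parts of $H^P$ and $H^D$ are $A_a^{NN}+V$ and
$A_a^{DN}+V$.

By \eqref{5.6}, $\nu_{j+1}(a)-\nu_j(a)\to\infty$. Since $|V|\le1$, the large
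eigenvalues of $A_a^{NN}+V$ are simple, with one in each disk
$|\lambda-\nu_j(a)|\le1$. By construction, the odd part has pairs of simple
eigenvalues, tending to infinity, whose eigenfunctions make angles tending to
zero. As eigenvalues of $H^P$ they have multiplicity at most two. Hence there is
no Schauder basis of root vectors.

It remains to show that $T(\lambda)\to1$. By \eqref{5.1}, we may assume that
$\lambda$ and $\lambda'$ both belong to the even part. They then lie within
distance $1$ of distinct large numbers $\nu_j(a)$ and $\nu_{j'}(a)$. The
eigenvalues of $A_a^{DN}$ interlace with those of $A_a^{NN}$. So one of them,
$t$, lies between $\nu_j(a)$ and $\nu_{j'}(a)$, and far out no three of them lie
in an interval of fixed length. The connected component of $t$ in the union of
the closed unit disks about these eigenvalues therefore consists of at most two
disks, and it contains an eigenvalue of $A_a^{DN}+V$. Thus
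$\dist(t,\sigma(H^D))\le3$ and
\[
T(\lambda)\le1+O\big(|\nu_j(a)-\nu_{j'}(a)|^{-1}\big)\to1 . \qedhere
\]
\end{proof}

\section{Some Remarks}\label{s6}

\begin{remark}
Formula \eqref{1.5} has a geometric meaning: $\|P(\lambda)\|^{-1}$ is
asymptotically the eccentricity of the ellipse with foci $\lambda,\lambda'$ that
passes through $\mu$. By Theorem \ref{t1.2}$(iii)$, there is a Riesz basis of
root vectors with asymptotic condition number one exactly when these ellipses
flatten onto the segments $[\lambda,\lambda']$. For real $V$, interlacing places
$\mu$ on the segment, and both sides of \eqref{1.5} equal one without the error
term.
\end{remark}

\begin{remark}
Under $(A)$, the growth of $\Delta_0$ is used only to obtain Lemma \ref{l2.2}.
For bounded $V$, Theorem \ref{t1.2} therefore holds whenever the length of an
interval containing two eigenvalues of $H_0^P$ (respectively, $H_0^{AP}$) and
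two of $H_0^D$ must tend to infinity with its position. In particular, it holds
whenever the distances between consecutive eigenvalues of $H_0^D$ tend to
infinity. This spacing condition fails in both examples of Theorem \ref{t1.4},
as it must.
\end{remark}

\begin{remark}
We note what has not been proved. Theorem \ref{t1.4} refutes the sufficiency of
\eqref{1.6} at the two thresholds; we do not decide its necessity beyond them.
The example with $\Delta_0(\lambda)=O(\lambda)$ uses point masses, and we make no
claim about the exact growth threshold when $m$ is absolutely continuous.
Finally, the $L^p$ basis results of \cite{GT12,DM12} are not extended here to
variable coefficients.
\end{remark}

\end{document}
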